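\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,geometry,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title[A no steady breather theorem]{A no steady breather theorem for noncollapsed Ricci flows with linear curvature decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete, $\kappa$-noncollapsed steady breather of the Ricci flow with linear curvature decay is a steady gradient Ricci soliton. The result holds in every dimension. It requires no sign on the Ricci or sectional curvature, no symmetry, and no prescribed model at infinity.
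\end{abstract}

\maketitle

\section{Introduction}

Perelman \cite{P} showed that a Ricci flow on a closed manifold can return to its initial shape only if it is a gradient soliton. On noncompact manifolds the situation depends strongly on whether the flow shrinks, expands, or keeps its size. We begin with the terminology.

\begin{defn}
A complete Ricci flow $(M,g(t))_{t\in[t_1,t_2]}$ is a \emph{breather} if $g(t_1)=\alpha\,\Phi^*g(t_2)$ for a diffeomorphism $\Phi$ and a number $\alpha>0$. It is \emph{steady} when $\alpha=1$, \emph{shrinking} when $\alpha>1$, and \emph{expanding} when $\alpha<1$.
\end{defn}

\begin{defn}
A \emph{steady Ricci soliton} is a complete manifold $(M,g)$ together with a complete vector field $X$ such that $\Ric=\frac12\Lie_Xg$. Its \emph{canonical form} is the Ricci flow $\psi_{-t}^*g$, where $\psi_t$ is the flow of $X$. The soliton is \emph{gradient} if $X=\nabla F$ for some function $F$.
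\end{defn}

The shrinking case is well understood. Q.~S.~Zhang \cite{ZQ} and Rimoldi--Veronelli \cite{RV} approached it through minimizers of the entropy. Lu--Zheng \cite{LZ} spliced copies of the breather into an ancient solution. Along these lines, Y.~Zhang \cite{ZY} and Cheng--Zhang \cite{CZ1} proved that a shrinking breather is a gradient soliton as soon as its Ricci curvature is bounded below. In the expanding case there are non-gradient solitons \cite{L}, and breathers that are not solitons at all \cite{T,ChL}. Cheng--Zhang \cite{CZ2} excluded both under curvature conditions that imply Hamilton's Harnack inequality.

The steady case was recorded as an open question by Deruelle \cite[Section 3.3]{D}, who treated breathers with nonnegative curvature operator and integrable scalar curvature. The available tool has been the theorem of Hamilton \cite{H1}, extended by Brendle \cite{B1}, on eternal solutions whose scalar curvature attains its maximum. It also rests on the Harnack inequality, and so needs at least nonnegative sectional curvature. Perelman's own argument needs no such sign, but it uses the $\mathcal F$-functional, which is infinite when evaluated on the potential of, say, the Bryant soliton.

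In this paper we settle the steady case for noncollapsed flows with linear curvature decay. Recall that a metric is \emph{$\kappa$-noncollapsed} if $\operatorname{vol}B(x,s)\ge\kappa s^n$ whenever $|\Rm|\le s^{-2}$ on $B(x,s)$. All manifolds are connected.

\begin{thm}\label{main}
Let $(M^n,g(t))_{t\in[t_1,t_2]}$ be a complete noncompact steady breather with bounded curvature. Suppose that $g(t_1)$ is $\kappa$-noncollapsed for some $\kappa>0$ and satisfies
\begin{equation}\label{decay}
R\ge\frac{1}{C_0(1+d(p,\cdot))},\qquad |\Rm|\le\frac{C_0}{1+d(p,\cdot)}
\end{equation}
for some $p\in M$ and $C_0>0$. Then $g(t)$ is the canonical form of a steady gradient Ricci soliton $(M,g(t_1),\nabla F)$. Moreover $\Phi=\psi_{t_2-t_1}\circ\Psi$, where $\psi_t$ is the flow of $\nabla F$ and $\Psi$ is an isometry of $g(t_1)$ preserving $F$.
\end{thm}

The canonical form of a steady soliton is a steady breather, so we obtain the following.

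\begin{cor}
If a noncompact steady Ricci soliton $(M,g,X)$ is $\kappa$-noncollapsed and satisfies \eqref{decay}, then $X$ is the sum of a gradient field and a Killing field.
\end{cor}

\begin{rem}
Noncollapsing holds for every singularity model of a closed Ricci flow, and linear decay is the behavior of a paraboloid end; see \cite{DZ} for gradient solitons in this class. Besides the Bryant soliton, the class contains the noncollapsed solitons of Appleton \cite{A} on complex line bundles. We assume nothing about the cross-section of the end, about the stability of the compact part, or about the size of $\Phi$. Theorem \ref{main} does not cover collapsed breathers or breathers whose curvature does not decay linearly, and we make no claim about those.
\end{rem}

Let us describe the method. As in \cite{LZ,ZY,CZ1,CZ2}, we splice the breather, and a curve in it, into a long solution and study its large-scale limits. This yields a candidate potential $f$, built from a solution of the heat equation. The main step is to show that $\Ric-\nabla^2f$ decays like $e^{-\beta f}$ for every $\beta<1$. The dissipation in Perelman's $\mathcal F$-formula is then finite, much as for the relative entropy of expanders in \cite{DS}. What remains is a flux at infinity, which is linear in $\Ric-\nabla^2 f$ and is not small a priori. In both steps the difficulty is that $\Phi$ may rotate the end. We handle it by the pigeonhole principle: some power of the period map is close to the identity, and such a map behaves like the flow of a vector field to any prescribed order.

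Section 2 contains the splicing, some known facts, and two lemmas on almost isometries. In Section 3 we construct $f$ and describe the end. In Section 4 we estimate $\Ric-\nabla^2f$, and in Section 5 we prove Theorem \ref{main}.

\section{Preliminaries}

Throughout the paper we work under the hypotheses of Theorem \ref{main}, with $[t_1,t_2]=[0,1]$. Constants $c,C>0$ may depend on the breather and on parameters that have been fixed. We write $a\approx b$ if $ca\le b\le Ca$.

Set $g(t+k)=(\Phi^{-k})^*g(t)$ for $k\in\mathbb Z$. The time derivatives of a Ricci flow are determined by its metric, so the pieces fit together smoothly. We obtain an eternal solution with bounded curvature, satisfying
\begin{equation}\label{per}
\Phi^*g(t+1)=g(t).
\end{equation}
By Shi's estimates \cite{S}, all derivatives of its curvature are bounded. Put $S(x,t)=(\Phi x,t+1)$, and call a time-dependent tensor \emph{periodic} if it is invariant under $S$. Splice a path from $p$ to $\Phi p$ into a curve $\gamma$ with $\gamma(0)=p$ and $\gamma(t+1)=\Phi\gamma(t)$. Then
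\[
r(x,t)=1+d_t(x,\gamma(t))
\]
is periodic, and its sublevel sets are compact modulo $S$.

Let $\Box=\partial_t-\Delta$ and $\Box^*=-\partial_t-\Delta+R$. For $s<t$ let $\nu_{x,t;s}$ be the conjugate heat kernel measure at time $s$ based at $(x,t)$. It is a probability measure, and
\[
\frac{d}{ds}\int u\,d\nu_{x,t;s}=\int\Box u\,d\nu_{x,t;s}
\]
whenever $u$ and its derivatives grow at most polynomially. We shall use the following known facts.

\begin{thm}\label{known}
Along a complete Ricci flow with bounded curvature the following hold.
\begin{enumerate}[(1)]
\item \textup{(See \cite{B2}.)} If $\Box u=0$, then $\nabla u$ solves
\begin{equation}\label{vec}
\partial_tZ=\Delta Z+\Ric(Z).
\end{equation}
If $Z$ solves \eqref{vec}, then its dual $1$-form solves the Hodge heat equation, $\Box|Z|^2=-2|\nabla Z|^2$, and $\Lie_Zg$ solves the Lichnerowicz heat equation $\partial_th=\Delta_Lh$. So does $\Ric$. Every solution $h$ satisfies $\Box|h|\le c_n|\Rm||h|$ where $h\neq0$.
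\item \textup{(Hein--Naber \cite{HN}.)} For $\nu=\nu_{x,t;s}$ and bounded Lipschitz $u$,
\[
\int u^2d\nu-\Big(\int u\,d\nu\Big)^2\le2(t-s)\int|\nabla u|^2d\nu .
\]
\item \textup{(Perelman \cite[Lemma 8.3]{P}.)} If $|\Rm|\le K/\rho$ on $B_t(x,\sqrt\rho)$, then $\Box d_t(x,\cdot)\ge-C(n,K)/\sqrt\rho$ outside this ball, in the barrier sense. If the bound also holds on $B_t(y,\sqrt\rho)$, then $\partial_td_t(x,y)\ge-C(n,K)/\sqrt\rho$.
\end{enumerate}
\end{thm}

\begin{lem}\label{basic}
We have $R\approx r^{-1}$ and $|\Rm|\le Cr^{-1}$ on $M\times\mathbb R$. For $s<s'$,
\begin{equation}\label{rgrow}
r(x,s)\le r(x,s')+C(s'-s).
\end{equation}
If in addition $r(x,t)\ge\rho\ge1$ for all $t\in[s,s']$, then
\begin{equation}\label{moment}
\int d_s(x,\cdot)\,d\nu_{x,s';s}\le C\Big(\sqrt\rho+\frac{s'-s}{\sqrt\rho}\Big).
\end{equation}
\end{lem}

\begin{proof}
Inequality \eqref{rgrow} follows from Theorem \ref{known}(3), since the curvature and the speed of $\gamma$ are bounded.

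Suppose that $|\Rm|\le C/\rho$ on $B_t(x,\sqrt\rho)$ for $t\in[s,s']$. Let $\xi$ be smooth, nondecreasing and constant on $[0,2]$, with $\xi(z)\ge z$ and equality for $z\ge4$. Then $u=\sqrt\rho\,\xi(d_t(x,\cdot)/\sqrt\rho)$ satisfies $\Box u\ge-C/\sqrt\rho$, and the maximum principle gives \eqref{moment}. In particular \eqref{moment} always holds with $\rho=1$.

Now let $t\in(0,1]$ and $\nu=\nu_{x,t;0}$. We have $\Box R\ge0$ and $\Box|\Rm|\le C|\Rm|$. Using \eqref{decay}, the case $\rho=1$, and the inequalities of Jensen and Markov, we get
\[
R(x,t)\ge\frac{c}{\int r(\cdot,0)\,d\nu}\ge\frac{c}{r(x,0)},\qquad
|\Rm|(x,t)\le C\int\frac{d\nu}{r(\cdot,0)}\le\frac{C}{r(x,0)}.
\]
Since $r(x,t)\approx r(x,0)$ for these $t$, the first assertion follows by periodicity. It supplies the curvature bound needed for \eqref{moment} with general $\rho$.
\end{proof}

The next two lemmas concern a complete manifold $(M,\bar g)$. We say that $\bar g$ has \emph{bounded geometry} on a set if the injectivity radius is bounded below there and each $|\nabla^k\Rm|$ is bounded above. The constants in the lemmas depend only on $n$, $A$, $N$ and the bounds in the hypotheses. Put $D=n+n^2$.

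\begin{lem}\label{recur}
Suppose that $\bar g$ has bounded geometry on $B=B(x_0,10A)$, where $A\ge1$. There is $C$ such that the following holds for small $\theta>0$ and $J=\lceil C\theta^{-D}\rceil$. Let $\Xi$ be a diffeomorphism of $M$ with
\[
\Xi^jx_0\in B(x_0,A),\qquad\|(\Xi^j)^*\bar g-\bar g\|_{C^2(B)}\le\theta\qquad(0\le j\le J).
\]
Then for some $1\le j\le J$ we have $d(\Xi^jx,x)\le C\theta$ for all $x\in B(x_0,A)$.
\end{lem}

\begin{proof}
Fix an orthonormal frame $e$ at $x_0$. The frames $e_j=d\Xi^j(e)$ are almost orthonormal. They lie in a part of the $D$-dimensional frame bundle that can be covered by fewer than $J$ sets of diameter $\theta$. So $e_i$ and $e_{i+j}$ are $\theta$-close for some $0\le i<i+j\le J$.

The map $\Theta=\Xi^j$ is an isometry from $\Theta^*\bar g$ to $\bar g$ taking $e_i$ to $e_{i+j}$. Any $x\in B(x_0,A)$ is the endpoint of a $\Theta^*\bar g$-geodesic of length at most $3A$ starting at $\Xi^ix_0$. Then $\Theta x$ is the endpoint of a $\bar g$-geodesic whose initial data are $C\theta$-close to those of the first geodesic. The two metrics are $\theta$-close in $C^2$, so Gronwall's inequality finishes the proof.
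\end{proof}

For $N\ge1$ let $c_0,\dots,c_N$ be the numbers for which $P'(0)=\sum c_jP(j)$ for all polynomials $P$ of degree at most $N$. Then $\sum c_j=0$ and $\sum jc_j=1$. By Taylor's theorem, every smooth function $y$ satisfies
\begin{equation}\label{numdiff}
\Big|y'(0)-\sum c_jy(j)\Big|\le C_N\sup_{[0,N]}|y^{(N+1)}|.
\end{equation}
The following is a version of the interpolating vector fields of Gelfreich--Vieiro \cite{GV}; the idea goes back to Neishtadt \cite{N}.

\begin{lem}\label{interp}
Let $U\subset M$ be open, let $U'$ be its unit neighborhood, and let $\Theta$ be a diffeomorphism of $M$. Suppose that on $U'$ the metric $\bar g$ has bounded geometry, $\Theta^*\bar g$ is uniformly equivalent to $\bar g$ with bounded derivatives of all orders, and $d(\Theta x,x)\le\theta^2$. If $\theta$ is small, then there is a vector field $W$ on $U$ with $|W|+|\nabla W|\le C\theta$ such that, for every tensor or density $E$,
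\[
\Big|\Lie_WE-\sum_{j=0}^Nc_j(\Theta^j)^*E\Big|\le C\theta^{N+1}\|E\|_{C^{N+1}(U')}\quad\text{on }U.
\]
\end{lem}

\begin{proof}
We work in normal charts of a fixed small size. There $\Theta$ is an isometry between two metrics with controlled coefficients, so all its derivatives are bounded. By interpolation, $\|\Theta-\mathrm{id}\|_{C^k}\le C_k\theta$ for every $k$. Thus the operator $\delta u=u\circ\Theta-u$ satisfies $\|\delta u\|_{C^k}\le C_k\theta\|u\|_{C^{k+1}}$, on slightly shrinking domains. It follows that $\delta^m(\mathrm{id})=O(\theta^m)$ in $C^1$ for $m\ge1$.

Newton's interpolation polynomial
\[
\Theta_s=\sum_{m=0}^N\binom sm\delta^m(\mathrm{id})
\]
equals $\Theta^j$ at $s=j\in\{0,\dots,N\}$. For $s\in[0,N]$ and $m\ge1$ it satisfies $\partial_s^m\Theta_s=O(\theta^m)$ in $C^1$. By the chain rule, $|\partial_s^{N+1}\Theta_s^*E|\le C\theta^{N+1}\|E\|_{C^{N+1}}$. So \eqref{numdiff} gives the estimate in the chart, with $W=\partial_s\Theta_s|_{s=0}=\sum c_j\Theta^j$.

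Apply this estimate to the coordinate functions of an overlapping chart and to their differentials. It shows that the two local fields agree up to $O(\theta^{N+1})$ in $C^1$. We may therefore patch the local fields with a partition of unity.
\end{proof}

\section{The potential function and the geometry of the end}

We first show that a distant point drifts towards $\gamma$ at a linear rate.

\begin{lem}\label{arrival}
There are $\rho_0<\rho_1$ with the following property. If $r(x,s)\ge\rho_1$, then there is a first time $\sigma(x)\in\mathbb R$ at which $r(x,\cdot)=\rho_0$. It is larger than $s$, and
\begin{equation}\label{rsigma}
r(x,t)\approx1+\sigma(x)-t\qquad\text{for all }t\le\sigma(x).
\end{equation}
Moreover, $|\nabla^k\Rm|\le C_kr^{-1-k/2}$ and $\inj\ge c\sqrt r$ on $M\times\mathbb R$.
\end{lem}

\begin{proof}
The function $y(t)=\int R\,d\nu_{x,s';t}$ satisfies $y'\ge\frac2ny^2$. Integrating, and then using Jensen's inequality and $R\approx r^{-1}$, we obtain
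\begin{equation}\label{escape}
r(x,s')+(s'-s)\le C\int r(\cdot,s)\,d\nu_{x,s';s}\qquad(s<s').
\end{equation}
Suppose that $r(x,\cdot)\ge\rho_0$ on $[s,s']$. By \eqref{moment}, the right side is at most
\[
C\Big(r(x,s)+\sqrt{\rho_0}+\frac{s'-s}{\sqrt{\rho_0}}\Big).
\]
We fix $\rho_0$ large enough to absorb the last term, and conclude that
\begin{equation}\label{escape2}
r(x,s')+(s'-s)\le C_1r(x,s)
\end{equation}
for a constant $C_1\ge1$.

Let $\rho_1=2C_1\rho_0$ and suppose that $r(x,s)\ge\rho_1$. If $r(x,\cdot)$ took the value $\rho_0$ before time $s$, then \eqref{escape2}, applied from the last such time, would give $r(x,s)\le C_1\rho_0$. So it does not. By \eqref{escape2} it does take this value after time $s$. Now \eqref{rsigma} follows from \eqref{escape2} and \eqref{rgrow}.

If $r=r(x,s)$ is large, then \eqref{rsigma} gives $|\Rm|\le C/r$ on $B_s(x,r/2)\times(-\infty,s+cr]$. The derivative bounds now follow from Shi's local estimates. The metrics $g(t)$, $t\in[0,1]$, are uniformly equivalent, so the injectivity radius bound follows from noncollapsing and \cite{CGT}.
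\end{proof}

The averaging in the next proof is modeled on the construction of harmonic functions from a positive rate of escape by Karlsson--Ledrappier \cite{KL}.

\begin{prop}\label{potential}
There are $\lambda>0$ and a smooth function $\varphi$ on $M\times\mathbb R$ with
\[
\Box\varphi=0,\qquad\varphi\circ S=\varphi+\lambda,\qquad\sup|\nabla\varphi|^2=\lambda,
\]
such that the periodic function $f=\varphi-\lambda t$ has the following properties.
\begin{enumerate}[(1)]
\item $f\ge1$, $f\approx r$, and $|\nabla^kf|\le C_kf^{(1-k)/2}$ for $k\ge1$.
\item For $A\ge1$, $a\ge a_0(A)$ and $t\in\mathbb R$, the slab $\{|f(\cdot,t)-a|\le A\sqrt a\}$ has diameter at most $CA\sqrt a$ in $(M,g(t))$.
\end{enumerate}
\end{prop}

\begin{proof}
For $k\in\mathbb N$ and $t>-k$, let $u_k(x,t)=\int r(\cdot,-k)\,d\nu_{x,t;-k}$. Then $\Box u_k=0$, $|\nabla u_k|\le1$ and $u_k\circ S=u_{k+1}$. By \eqref{escape}, \eqref{moment} and \eqref{rgrow}, we have $u_k(p,0)\approx k$. So there is an integer $L>1$ such that $m\le u_{Lm}(p,0)-u_m(p,0)\le Cm$ for all $m\ge1$. Consider
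\[
\varphi_m=\frac1m\sum_{k=m}^{Lm-1}\big(u_k-u_k(p,0)\big),\qquad\varphi_m\circ S-\varphi_m=\frac{u_{Lm}-u_m}{m}.
\]
By interior estimates, the derivatives of the $u_k$ are locally bounded uniformly in $k$. Hence a subsequence of $\varphi_m$ converges to a solution $\tilde\varphi$ of the heat equation with bounded gradient, and $\tilde\varphi\circ S-\tilde\varphi$ is a constant $v\ge1$. In particular $G=\sup|\nabla\tilde\varphi|^2$ is positive. We take $\varphi=(v/G)\tilde\varphi$ and $\lambda=v^2/G$.

The field $\nabla\varphi$ is a bounded solution of \eqref{vec}. Interior estimates at the scale $\sqrt r$ give $|\nabla^k\varphi|\le C_kr^{(1-k)/2}$. Suppose that $r(x,t)\ge\rho_1$. We integrate $\partial_t\varphi=O(r^{-1/2})$ from $t$ to $\sigma(x)$, using \eqref{rsigma}. Since $f$ is bounded on $\{r\le\rho_0\}$, we find
\begin{equation}\label{phisigma}
\varphi(x,t)=\lambda\sigma(x)+O(\sqrt r),\qquad f(x,t)=\lambda(\sigma(x)-t)+O(\sqrt r).
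\end{equation}
After a constant is added to $\varphi$, this proves (1).

Let $x,y$ lie in the slab of (2), with $\sigma(x)\le\sigma(y)$. By \eqref{phisigma}, we have $\sigma(y)-\sigma(x)\le CA\sqrt a$. Then \eqref{rsigma} shows that $x$ and $y$ are within distance $CA\sqrt a$ at time $\sigma(x)$. At earlier times $s$, Theorem \ref{known}(3) gives
\[
\partial_sd_s(x,y)\ge-C(1+\sigma(x)-s)^{-1/2}.
\]
Integrating over $[t,\sigma(x)]$ proves (2).
\end{proof}

From now on $\nu_t=\nu_{p,0;t}$. The next proposition is obtained by blowing down the eternal solution.

\begin{prop}\label{end}
The following hold.
\begin{enumerate}[(1)]
\item $|\nabla f|^2\to\lambda$ as $f\to\infty$.
\item For each $A\ge1$ and all large $\tau$, the density of $\nu_{-\tau}$ is at least $c_A\tau^{-n/2}$ on $\{|\varphi(\cdot,-\tau)|\le A\sqrt\tau\}$.
\item There is $\mu>0$ with the following property for all large $\tau$. If $Y$ is a vector field on $(M,g(-\tau))$, bounded in $C^1$, with $\int\langle Y,\nabla\varphi\rangle\,d\nu_{-\tau}=0$, then
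\[
\mu\int|Y|^2d\nu_{-\tau}\le\tau\int|\nabla Y|^2d\nu_{-\tau}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Take $\tau_j\to\infty$ and points $x_j$ with $|\varphi(x_j,-\tau_j)|\le A\sqrt{\tau_j}$. Consider the flows $\tau_j^{-1}g(\tau_jt)$, $t<0$, based at $(x_j,-1)$. By \eqref{phisigma}, a point $y$ at bounded rescaled distance from $x_j$ has $\sigma(y)=O(\sqrt{\tau_j})$. So $r(y,\tau_jt)\approx\tau_j|t|$ for large $j$, locally uniformly in $t<0$. By Lemma \ref{arrival} and \cite{H2}, a subsequence converges to a complete flow $(M_\infty,g_\infty(t))_{t<0}$ with
\begin{equation}\label{limbounds}
|\nabla^k\Rm|\le C_k|t|^{-1-k/2},\qquad\inj\ge c|t|^{1/2}.
\end{equation}
We may assume that $\tau_j^{-1/2}\varphi(\cdot,\tau_jt)$ converges smoothly to a function $\varphi_\infty$.

Since $\Box\varphi^2\ge-2\lambda$, we have $\int\varphi^2d\nu_{-\tau}\le\varphi(p,0)^2+2\lambda\tau$. Together with Proposition \ref{potential}(2), this shows that the rescaled measures are tight. Their densities solve the conjugate heat equation and are locally bounded, by the mean value inequality. So they subconverge smoothly to a solution of total mass one at each time. The limit is positive by the strong maximum principle. As the sequence was arbitrary, (2) follows.

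The function $\omega=\lambda-|\nabla\varphi|^2$ satisfies $\inf\omega=0$ and $\Box\omega=2|\nabla^2\varphi|^2$. Let $U_s$ be the bounded solution of the heat equation that equals $\omega$ at time $s$. Then $0\le U_s\le\omega\le\lambda$. The inequality $\Box\big(U_s^2+2(t-s)|\nabla U_s|^2\big)\le0$ gives $|\nabla U_s|\le\lambda(t-s)^{-1/2}$. Hence $U_s(x,t)-U_s(p,0)\to0$ as $s\to-\infty$, for every $(x,t)$. Because $\inf\omega=0$, it follows that
\[
\int\omega\,d\nu_s=U_s(p,0)\to0\qquad\text{as }s\to-\infty.
\]
Therefore $\omega$ vanishes identically on the limit, that is, $|\nabla\varphi_\infty|^2=\lambda$ and $\nabla^2\varphi_\infty=0$. Any sequence along which $f\to\infty$ can be moved by powers of $S$ to one of the form $(x_j,-\tau_j)$ with $|\varphi|\le\lambda$. This proves (1).

We have shown that the limit splits as $\mathbb R\times(\Sigma,h(t))$, with $\nabla\varphi_\infty$ tangent to $\mathbb R$. By Proposition \ref{potential}(2), $\Sigma$ is closed and $\operatorname{diam}(\Sigma,h(t))\le C|t|^{1/2}$.

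We claim that $b_1(\Sigma)=0$; the argument follows Ilmanen--Knopf \cite{IK}. By \eqref{limbounds} and the diameter bound, the metrics $|t|^{-1}h(t)$ are precompact modulo diffeomorphisms. If $b_1(\Sigma)>0$, we can therefore find times $t_i\to-\infty$ and closed $1$-forms $\alpha_i$ with integral periods, not all zero, such that $|\alpha_i|_{h(t_i)}\le C|t_i|^{-1/2}$. The Hodge heat flow preserves periods and does not increase the supremum norm. At time $-1$ we would thus have closed forms with arbitrarily small supremum norm and integral periods that are not all zero. This is impossible, and the claim follows. In particular, $\Sigma$ carries no nonzero parallel vector field.

Suppose that (3) fails. Then there are $\tau_j\to\infty$ and fields $Y_j$ satisfying the orthogonality condition, with
\[
\int|Y_j|^2d\nu_{-\tau_j}=1,\qquad\tau_j\int|\nabla Y_j|^2d\nu_{-\tau_j}\to0.
\]
Theorem \ref{known}(2), applied to $|Y_j|$, gives $\int(|Y_j|-1)^2d\nu_{-\tau_j}\to0$. Pass to a limit as above, rescaling $Y_j$ so as to preserve its pointwise norm. By Rellich's theorem, a subsequence of $Y_j$ converges locally in $L^2$ to a parallel unit field $Y_\infty$. By tightness the orthogonality condition passes to the limit, so the constant $\langle Y_\infty,\nabla\varphi_\infty\rangle$ is zero. Thus $Y_\infty$ is a parallel unit field on $\Sigma$, a contradiction.
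\end{proof}

\section{Estimates for $\Ric-\nabla^2f$}

We begin by converting the discrete symmetry $\Phi$ into an approximate continuous symmetry on a distant annulus.

\begin{lem}\label{field}
Let $\varepsilon\in(0,\frac14)$ and $N\in\mathbb N$. For all large $\rho$ there is a compactly supported vector field $X$ on $(M,g(-\rho))$ such that $|X|+|\nabla X|\le\rho^\varepsilon$ and
\[
\big|\Ric-\tfrac12\Lie_Xg\big|\le\rho^{-N}\qquad\text{on }\{\lambda\rho/2\le f(\cdot,-\rho)\le2\lambda\rho\}.
\]
\end{lem}

\begin{proof}
Put $\theta=\rho^{-\varepsilon/(4D)}$ and $\bar g=\rho^{-1}g(0)$, and choose $x_0$ with $f(x_0,0)=\lambda\rho$. For $0\le k\le\sqrt\rho$ we have
\[
f(\Phi^kx_0,0)=f(x_0,-k)=\lambda\rho+O(\sqrt\rho).
\]
By Proposition \ref{potential}(2), there is $A$ independent of $\rho$ such that $B_{\bar g}(x_0,A)$ contains these points and the set $\{|f(\cdot,0)-\lambda\rho|\le2\lambda\}$. For the same $k$, the metric $(\Phi^k)^*\bar g=\rho^{-1}g(-k)$ is $O(\rho^{-1/2})$-close to $\bar g$ in $C^2$ on $B_{\bar g}(x_0,10A)$.

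We apply Lemma \ref{recur} with $\theta^3$ in place of $\theta$, so that $J\approx\rho^{3\varepsilon/4}$, and with $\Xi=\Phi^{\lfloor\sqrt\rho/J\rfloor}$. It provides an integer $K$ with $c\sqrt\rho/J\le K\le\sqrt\rho$ such that
\begin{equation}\label{disp}
d_t(x,\Phi^Kx)\le C\theta^3\sqrt\rho
\end{equation}
when $t=0$ and $|f(x,0)-\lambda\rho|\le2\lambda$. The left side is a periodic function, so the same holds at every integer time.

Now let $f(x,-\rho)\in[\lambda\rho/5,5\lambda\rho]$. Since $\partial_tf=-\lambda+O(f^{-1/2})$, there is an integer time $k$ with $|k+\rho|\le6\rho$ and $|f(x,k)-\lambda\rho|\le2\lambda$. Between the times $k$ and $-\rho$ the curvature on $B_k(x,\sqrt\rho)$ is $O(\rho^{-1})$, so lengths there change by a bounded factor. Hence \eqref{disp} holds at $(x,-\rho)$, with a larger constant.

We may therefore apply Lemma \ref{interp}, with a large order $N'$, to $\Theta=\Phi^K$ and the metric $\rho^{-1}g(-\rho)$ on $\{\lambda\rho/4<f<4\lambda\rho\}$. We have $(\Theta^j)^*g(-\rho)=g(-\rho-jK)$. Also $|\partial_t^mg|\le C_m\rho^{-m}$ in the relevant region, and $K/\rho\le\theta$. So \eqref{numdiff} gives, with respect to $g(-\rho)$,
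\[
|\Lie_Wg-2K\Ric|\le C\theta^{N'+1},\qquad|W|\le C\theta\sqrt\rho,\qquad|\nabla W|\le C\theta.
\]
Choose $N'$ so that $\theta^{N'}\le\rho^{-N}$, and let $X$ be $W/K$ multiplied by a cutoff function of $f/\rho$.
\end{proof}

By Theorem \ref{known}(1), a solution $h$ of the Lichnerowicz heat equation satisfies
\begin{equation}\label{kato}
\Box|h|\le\frac{C_2}{f}|h|\qquad\text{where }h\ne0.
\end{equation}
Fix $m$ with $m\lambda\ge2C_2$. Since $\Box f=-\lambda$ and $|\nabla f|^2\le\lambda$, for each $\beta\in(0,1)$ there is $f_0$ such that
\begin{equation}\label{barriers}
\Box f^{-m}>\frac{C_2}{f}f^{-m},\qquad\Box e^{-\beta f}>\frac{C_2}{f}e^{-\beta f}\qquad\text{on }\{f\ge f_0\}.
\end{equation}

Next we carry the field $X$ from the distant annulus to much smaller scales, where it is forced to become a multiple of $\nabla f$. Evolving approximate symmetries by \eqref{vec} is a technique of Brendle \cite{B2}.

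\begin{prop}\label{poly}
The tensor $T=\Ric-\nabla^2f$ satisfies $|T|\le C_Nf^{-N}$ for every $N$.
\end{prop}

\begin{proof}
Fix $N\ge6$, let $\mu$ be as in Proposition \ref{end}, and set
\[
q=2+2N/\mu,\qquad\varepsilon=\min\{\mu/2,\,1/q,\,1/5\}.
\]
Let $\tau$ be large and $\rho=\tau^q$. Take $X$ from Lemma \ref{field}, with $N+m$ in place of $N$. Let $Z$ be the bounded solution of \eqref{vec} with $Z(-\rho)=X$. The maximum principle gives $|Z|\le\rho^\varepsilon$. Applied to $|\nabla Z|^2+C|Z|^2$, it gives $|\nabla Z|\le C\rho^\varepsilon$. Thus $h=\Ric-\frac12\Lie_Zg$ solves the Lichnerowicz heat equation, and $|h|\le C\rho^\varepsilon$.

\emph{Step 1: $h$ is small at scale $\tau$.} Take $f_0$ as in \eqref{barriers} for $\beta=\frac12$, and so large that $C_2/f_0\le\lambda/32$. The function
\[
E=2\exp\Big(\frac{3\lambda}{32}(t+\rho)-\frac{\lambda\rho}{8}\Big)\cosh\frac\varphi4
\]
satisfies $\Box E\ge\frac{\lambda}{32}E$ and tends to infinity with $f$. At time $-\rho$ it is at least $1$ outside the annulus of Lemma \ref{field}. By \eqref{kato}, \eqref{barriers} and the maximum principle,
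\[
|h|\le\rho^{-N-m}\Big(\frac{2\lambda\rho}{f}\Big)^m+C\rho^\varepsilon\big(e^{-f/2}+E\big)\qquad\text{on }\{f\ge f_0,\ -\rho\le t\le0\}.
\]
For $t\le0$ we have $E\le2e^{-\lambda\rho/32}\cosh(\varphi/4)$. Hence $|h|\le C\tau^{-N}$ on
\[
Q=\{-\tau\le t\le-\tau+1,\ |\varphi|\le\sqrt\tau\}.
\]

\emph{Step 2: $Z$ is almost a multiple of $\nabla f$ at scale $\tau$.} Let
\[
e(t)=\min_{a\in\mathbb R}\int|Z-a\nabla\varphi|^2d\nu_t,
\]
and let $a(t)$ be the minimizer. For fixed $a$, the field $Z-a\nabla\varphi$ solves \eqref{vec}. So Proposition \ref{end}(3) gives, for $-\rho\le t\le-2\tau$,
\[
e'(t)=-2\int|\nabla(Z-a(t)\nabla\varphi)|^2d\nu_t\le-\frac{2\mu}{|t|}e(t).
\]
Therefore
\[
e(-2\tau)\le(2\tau/\rho)^{2\mu}\rho^{2\varepsilon}\le C\tau^{2\mu-q\mu}=C\tau^{-2N}.
\]
Put $a_\tau=a(-2\tau)$ and $Y=Z-a_\tau\nabla\varphi$. Since $\int|\nabla\varphi|^2d\nu_{-2\tau}\to\lambda$, we have $|a_\tau|\le C\rho^\varepsilon\le C\tau$. The integral $\int|Y|^2d\nu_t$ is nonincreasing in $t$. Proposition \ref{end}(2) and interior estimates at the scale $\sqrt\tau$ now give $|\nabla Y|\le C\tau^{-N}$ on $Q$. Combining this with Step 1 and using periodicity, we obtain
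\begin{equation}\label{atau}
|\Ric-a_\tau\nabla^2f|\le C\tau^{-N}\qquad\text{on }\{|f-\lambda\tau|\le\sqrt\tau/2\}.
\end{equation}

\emph{Step 3: the multiple is $1$.} Take the trace of \eqref{atau}. Since $R\approx f^{-1}$ and $|a_\tau|\le C\tau$, we get $|\Delta f|\ge cf^{-2}$ for large $f$. The sets in \eqref{atau} for $\tau$ and $\tau+1$ overlap, so $|a_\tau-a_{\tau+1}|\le C\tau^{2-N}$. Thus, along the integers, $a_\tau$ tends to a limit $a$ at the rate $\tau^{3-N}$, and
\[
T_a:=\Ric-a\nabla^2f=O(f^{3-N}).
\]
The lower bound on $|\Delta f|$ shows that $a$ does not depend on $N$. So $T_a$ decays faster than any power of $f$. The same is true of its derivatives, since it solves the Lichnerowicz heat equation.

Let $V=\partial_t+a\nabla f$. From $\partial_tg+\Lie_{a\nabla f}g=-2T_a$ we get $V(R)=O(f^{-3})$. On the other hand, by Proposition \ref{end}(1),
\[
V(f)=\Delta f-\lambda+a|\nabla f|^2\to(a-1)\lambda\qquad\text{as }f\to\infty.
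\]
Suppose that $a\ne1$. Start at a point where $f=\ell$ is large, and follow $V$ or $-V$ so that $f$ increases linearly to infinity. Along this curve $R\ge c\ell^{-1}-C\ell^{-2}>0$, which contradicts $R\to0$. Hence $a=1$.
\end{proof}

\begin{thm}\label{expo}
For every $\beta\in(0,1)$ and $k\ge0$ we have $|\nabla^kT|\le C_{k,\beta}\,e^{-\beta f}$.
\end{thm}

\begin{proof}
Take $f_0$ as in \eqref{barriers}, and choose $C$ with $|T|\le Ce^{-\beta f}$ on $\{f\le f_0\}$. For $\delta>0$ consider the function
\[
\frac{|T|}{Ce^{-\beta f}+\delta f^{-m}}\qquad\text{on }\{f\ge f_0\}.
\]
It is periodic, and by Proposition \ref{poly} it tends to $0$ at infinity. So it attains its maximum. By \eqref{kato} and \eqref{barriers}, a positive maximum cannot lie in $\{f>f_0\}$. Hence the function is at most $1$. Letting $\delta\to0$ proves the case $k=0$, and interior estimates at unit scale give the rest.
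\end{proof}

\section{The proof of the main theorem}

In this section, $O_*$ denotes a quantity that is $O(e^{-\beta f})$ for every $\beta<1$, together with all its spatial derivatives. For a function $F$, let
\[
\Delta_F=\Delta+\nabla F\cdot\nabla,\qquad\dv_FE=\dv E+E(\nabla F,\cdot),\qquad b_F=\lambda+R-2\Delta F-|\nabla F|^2.
\]
The contracted Bianchi identity and the Bochner formula give, for any functions $F$ and $\chi$,
\begin{equation}\label{bianchi}
\nabla b_F=2\dv_F(\Ric-\nabla^2F),\qquad\dv_F\nabla^2\chi=\nabla\Delta_F\chi+(\Ric-\nabla^2F)(\nabla\chi).
\end{equation}
We first correct $f$ so that its exponential solves the conjugate heat equation.

\begin{lem}\label{conj}
There is a periodic function $F=f+O_*$ with $\Box^*e^F=0$. In particular, $\hat T=\Ric-\nabla^2F$ and $b_F$ are $O_*$.
\end{lem}

\begin{proof}
By Propositions \ref{potential} and \ref{end}, $b_f\to0$ at infinity. Integrating the first identity in \eqref{bianchi} along the gradient lines of $f$ and using Theorem \ref{expo}, we get $b_f=O_*$. We have
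\[
\Box R=2|\Ric|^2,\qquad\Box\Delta f=2\langle\Ric,\nabla^2f\rangle,\qquad\Box|\nabla f|^2=-2|\nabla^2f|^2,
\]
so $\Box b_f=2|T|^2$. As $b_f$ is periodic and tends to $0$, the strong maximum principle gives $b_f\ge0$.

Put $\mathcal A=-\partial_t-\Delta-2\nabla f\cdot\nabla$. A direct computation gives
\[
\Box^*(e^fw)=e^f(\mathcal Aw+b_fw).
\]
Let $w_k$ be the bounded solution of $\mathcal Aw_k+b_fw_k=0$ for $t\le k$, with $w_k(\cdot,k)=1$. Then $0<w_{k+1}\le w_k\le1$ and $w_{k+1}\circ S=w_k$. So $w_k$ converges to a periodic solution $w$ with $0\le w\le1$. For large $f$,
\[
\mathcal Ae^{-\beta f}=\beta\big(2\Delta f-\lambda+(2-\beta)|\nabla f|^2\big)e^{-\beta f}\ge\tfrac12\beta(1-\beta)\lambda e^{-\beta f},
\]
while $\mathcal A(1-w_k)\le b_f$. The maximum principle gives $1-w_k\le C_\beta e^{-\beta f}$, uniformly in $k$. Hence $w$ is not identically zero, and so it is positive. By interior estimates $1-w=O_*$. We take $F=f+\log w$.
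\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $d\mm_t=e^Fd\mathrm{vol}_{g(t)}$. By Proposition \ref{potential}(2), a slab $\{|F-\ell|\le C\sqrt\ell\}$ has volume $O(\ell^{n/2})$. So
\[
\mathcal D=\int_0^1\!\!\int_M|\hat T|^2\,d\mm_t\,dt
\]
is finite. We shall prove that $\mathcal D=0$. Fix $\varepsilon=1/(12D)$ and $\beta\in(1-\varepsilon,1)$.

\emph{Step 1: $\mathcal D$ is a flux.} Let $\eta$ be a smooth nonincreasing function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and put $\chi=\eta(F-\ell)$. Perelman's pointwise formula for the $\mathcal F$-functional \cite{P} reads
\[
\Box^*(b_Fe^F)=-2|\hat T|^2e^F.
\]
Since $\int b_F\chi\,d\mm_t$ has period $1$ in $t$, it follows that
\[
2\int_0^1\!\!\int|\hat T|^2\chi\,d\mm_t\,dt=-\int_0^1\!\!\int b_F\,\Box\chi\,d\mm_t\,dt.
\]
The equation $\Box^*e^F=0$ says that $\partial_tF+|\nabla F|^2=\tr\hat T$. Therefore
\[
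\Box\chi+\Delta_F\chi=\eta'(F-\ell)\tr\hat T.
\]
By \eqref{bianchi} and two integrations by parts,
\[
\int b_F\Delta_F\chi\,d\mm_t=2\int\langle\hat T,\nabla^2\chi\rangle\,d\mm_t.
\]
The term containing $b_F\tr\hat T$ is $O(\ell^{n/2}e^{(1-2\beta)\ell})$. We conclude that
\begin{equation}\label{flux}
\mathcal D=\lim_{\ell\to\infty}I_\ell,\qquad I_\ell=\int_0^1\!\!\int\langle\hat T,\nabla^2\chi\rangle\,d\mm_t\,dt.
\end{equation}

\emph{Step 2: Perelman's gauge.} Define $\psi_t$ by $\partial_t\psi_t=\nabla F\circ\psi_t$ and $\psi_0=\mathrm{id}$. These maps exist for all time because $|\nabla F|$ is bounded. We denote pull-back by $\psi_t$ with a tilde. Then
\begin{equation}\label{gauge}
\partial_t\tilde g=-2\tilde T,\qquad\partial_t\tilde F=\tr\tilde T,\qquad\psi_t^*\mm_t=\mm_0,
\end{equation}
where $\tilde T=\psi_t^*\hat T$. Let $\Psi=\psi_1^{-1}\circ\Phi$. The periodicity of $\nabla F$ gives $\psi_{t+1}\circ\Psi=\Phi\circ\psi_t$. Hence $\Xi=\Psi^{-1}$ satisfies
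\begin{equation}\label{xi}
(\Xi^j)^*g(0)=\tilde g(j),\qquad F(\cdot,0)\circ\Xi^j=\tilde F(\cdot,j),\qquad\Xi^*\mm_0=\mm_0.
\end{equation}

Let $\ell$ be large, choose $x_0$ with $F(x_0,0)=\ell$, and put $\bar g=\ell^{-1}g(0)$. By Proposition \ref{potential}(2), there is $A$ independent of $\ell$ such that
\[
\{|F(\cdot,0)-\ell|\le3\}\subset U:=B_{\bar g}(x_0,A-1).
\]
On $B=B_{\bar g}(x_0,10A)$ the metric $\bar g$ has bounded geometry and $F=\ell+O(\sqrt\ell)$. From now on, powers of $\ell$ and factors $e^{O(\sqrt\ell)}$ are absorbed into $e^{o(\ell)}$. In particular, it does not matter whether norms are taken with respect to $\bar g$ or $g(0)$.

Let $0\le t\le e^{\ell/2}$. By \eqref{gauge}, Lemma \ref{conj} and a continuity argument, $\tilde F$ changes by less than $1$ during $[0,t]$ at any point of $B$. The same holds at any point where $|\tilde F(\cdot,t)-\ell|\le1$. Integrating \eqref{gauge}, we obtain for each $k$
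\begin{equation}\label{close}
\|\tilde g(t)-g(0)\|_{C^k(B)}+\|\tilde F(t)-F(0)\|_{C^k(B)}\le t\,e^{-\beta\ell+o(\ell)}.
\end{equation}

\emph{Step 3: the flux vanishes.} Put $\theta=e^{-\varepsilon\ell}$ and fix $N>2/\varepsilon$. By \eqref{xi} and \eqref{close}, Lemma \ref{recur} applies with $\theta^3$ in place of $\theta$ and $J\approx e^{\ell/4}$. It gives an integer $1\le K\le Ce^{\ell/4}$ such that $\Theta=\Xi^K$ moves the points of $B_{\bar g}(x_0,A)$ by at most $\theta^2$. Let $W$ be the vector field on $U$ provided by Lemma \ref{interp}. By \eqref{xi} and $\sum c_j=0$,
\begin{equation}\label{W}
\Big|\Lie_Wg(0)-\sum c_j\tilde g(jK)\Big|\le\theta^Ne^{o(\ell)},\qquad|\Lie_W\mm_0|\le\theta^Ne^{\ell+o(\ell)},\qquad|W|\le\theta e^{o(\ell)}.
\end{equation}

Let $\pi=\nabla^2\chi$ at time $0$; it is compactly supported in $U$. By periodicity, the integral defining $I_\ell$ has the same value over every interval of length $1$. We integrate over $[0,jK]$, pull back by $\psi_t$, and use \eqref{close} to replace the metric and $\nabla^2\chi$ by their values at time $0$. With \eqref{gauge} this yields, for $0\le j\le N$,
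\[
jK\,I_\ell=-\frac12\int\langle\tilde g(jK)-g(0),\pi\rangle\,d\mm_0+O\big(K^2e^{(1-2\beta)\ell+o(\ell)}\big).
\]
Multiply by $c_j$ and sum over $j$. Since $\sum jc_j=1$ and $\sum c_j=0$, \eqref{W} gives
\[
K\,I_\ell=-\frac12\int\langle\Lie_Wg(0),\pi\rangle\,d\mm_0+O\big(\theta^Ne^{\ell+o(\ell)}+K^2e^{(1-2\beta)\ell+o(\ell)}\big).
\]
By integration by parts and the second identity in \eqref{bianchi}, the main term equals
\[
\int\langle W,\dv_F\pi\rangle\,d\mm_0=-\int\Delta_F\chi\;\Lie_W\mm_0+\int\hat T(W,\nabla\chi)\,d\mm_0.
\]
Using \eqref{W} once more, and $1\le K\le Ce^{\ell/4}$, we arrive at
\[
|I_\ell|\le e^{o(\ell)}\Big(e^{(1-N\varepsilon)\ell}+e^{(1-\beta-\varepsilon)\ell}+e^{(5/4-2\beta)\ell}\Big).
\]
All three exponents are negative. So $\mathcal D=0$ by \eqref{flux}.

It follows that $\Ric=\nabla^2F$ at all times. By \eqref{gauge}, $\tilde g$ and $\tilde F$ are independent of $t$. Hence $\psi_t$ is the flow of the gradient of $F(\cdot,0)$ with respect to $g(0)$, and $g(t)=\psi_{-t}^*g(0)$. Finally, \eqref{xi} shows that $\Psi=\psi_1^{-1}\circ\Phi$ is an isometry of $g(0)$ preserving $F(\cdot,0)$.
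\end{proof}

\end{document}
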